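# Convection–diffusion on surfaces that change topology: well-posedness and a cut finite element method of full order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the surfactant equation on a level-set hypersurface that undergoes generic topological changes: merging, pinch-off, and the birth or death of components. In every dimension and for every positive diffusivity, we prove existence, uniqueness, stability and weighted regularity, as well as conservation of mass across merging and pinch-off. We then construct a space–time cut finite element method with normal-gradient stabilization and prove that it converges through the singularities. On graded meshes it attains the same order, with the same order of unknowns, as in the smooth case. Only the data are assumed smooth; the solution can be unbounded.

## 1. Introduction

A conserved quantity diffusing on a closed hypersurface $\Gamma(t)\subset\mathbb R^d$ that moves with velocity $w$ satisfies
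$$
\mathcal Lu:=\dot u+u\operatorname{div}_\Gamma w-\nu\Delta_\Gamma u=f,\qquad u(0)=u_0,\qquad \nu>0. \tag{1}
$$
A main motivation for solving (1) by cut (or trace) finite elements is that $\Gamma(t)$ may change topology. The existing theory excludes this case. At distance $r$ from a topological singularity, $\operatorname{div}_\Gamma w$ is of size $r^{-2}$ and can have either sign. It is then as strong as the diffusion, and the usual energy–Gronwall argument fails.

### Previous results

* **Smooth evolutions.** Well-posedness is proved in [4, 5, 6]. Error estimates for trace methods are due to Olshanskii and Reusken [7] and Lehrenfeld, Olshanskii and Xu [8]. Reusken and Sass [9] treat high order in space and time. All of these works assume fixed topology.
* **Surfaces that change topology.** Grande, Olshanskii and Reusken [10] and Sass and Reusken [11] report successful computations through topological singularities, without an analysis of that case. It is remarked in [9] that global higher-order convergence cannot be expected there.
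* **Bulk domains that change topology.** The closest theorems concern parabolic equations in the enclosed domain, where the term $\operatorname{div}_\Gamma w$ does not occur. Olshanskii and Reusken [12] prove error estimates for transitions that include splitting but exclude merging, assuming a sufficiently smooth solution. In [13] they prove well-posedness of the Dirichlet problem for most generic transitions with $d=2,3$.

To my knowledge, neither well-posedness of (1) nor convergence of any discretization of (1) has been proved through a change of topology.

### New results

We settle both questions for all nondegenerate (Morse) transitions.

1. Theorem 1 gives well-posedness, positivity, mass balance and regularity.
2. Theorem 2 gives a cut method of any degree $k$ that converges at an algebraic rate on quasi-uniform meshes. On graded meshes its error is $O(h^k)$ with $O(h^{-d})$ unknowns. Its scaled condition number is $O(h^{-2})$, independently of the cuts. Surface quadrature is included in the analysis.

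### Approach and credit

Burman, Hansbo, Larson, Massing and Zahedi [1] stabilize stationary convection–diffusion on a fixed hypersurface by two least-squares terms: a residual term on the surface and a normal-gradient term on the bulk elements. The second term, introduced in [2, 3], controls the bulk $L^2$ norm. It therefore absorbs geometric perturbations and bounds the condition number, without help from diffusion.

We apply this idea on the space–time surface, a viewpoint taken from [6, 11]. That surface stays smooth when $\Gamma(t)$ changes topology, and (1) is a stationary convection–diffusion problem on it with degenerate diffusion. Its Galerkin form need not be coercive, so we keep only the least-squares terms, written in the first-order form of [14].

The main new ingredient is an explicit barrier (Lemma 3), which shows that mass cannot concentrate at a saddle and replaces coercivity. The use of weighted spaces and graded meshes follows [15, 16]. Least squares on norming sets is as in [17].

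## 2. Setting and results

### 2.1 The continuous problem

Let $d\ge2$, let $\mathcal D\subset\mathbb R^d$ be a closed box, and put $\mathcal B=\mathcal D\times[0,T]$, with points $y=(x,t)$. We write $\nabla$ for the spatial gradient and $D$ for space–time derivatives. Let $\phi\in C^\infty(\mathcal B)$ have no zero on $\partial\mathcal D\times[0,T]$, and set
$$
S=\{\phi=0\},\quad \Gamma(t)=\{\phi(\cdot,t)=0\},\quad Z=S\cap\{\nabla\phi=0\},\quad S^\circ=S\setminus Z .
$$

**(H1)** At every point of $Z$ we have $0<t<T$, $\phi_t\neq0$ and $\det\nabla^2\phi\ne0$.

Thus $S$ is smooth, $t|_S$ is a Morse function, and $Z$ is its finite critical set. We call local minima *births*, local maxima *deaths*, and the other critical points *saddles*. Merging and pinch-off are saddles. Define
$$
r(y)=\prod_{z\in Z}|y-z|,\qquad 
\gamma(y)=\prod_{z\text{ death}}|y-z|\prod_{z\text{ birth or saddle}}|y-z|^{-1}.
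$$
We write $v\in\mathcal O(r^a)$ if $v$ is smooth on $S^\circ$ and $|D^jv|\le C_jr^{a-j}$ for all $j$. Derivatives on $S$ are taken in a fixed finite atlas.

**(H2)** The velocity satisfies $w\in\mathcal O(r^{-1})$ and $\phi_t+w\cdot\nabla\phi=0$ on $S^\circ$.

The normal velocity $w=-\phi_t\nabla\phi/|\nabla\phi|^2$ satisfies (H2), and any tangential field in $\mathcal O(r^{-1})$ may be added to it. The colliding-droplet benchmark of [10] satisfies both hypotheses, once its $\phi$ is smoothed away from $S$.

Let $n=\nabla\phi/|\nabla\phi|$, $P=I-n\otimes n$, $\nabla_\Gamma=P\nabla$ and $\dot v=v_t+w\cdot\nabla v$. Let $d\sigma$ and $dS$ be the surface measures of $\Gamma(t)$ and $S$, and put $dm=d\sigma\,dt$. The part of $S$ up to time $t$ is denoted by $S_t$.

Let $F$ be a tangential field. A *weak solution* of $\mathcal Lu=f+\operatorname{div}_\Gamma F$, $u(0)=u_0$, is a function with $u,\nabla_\Gamma u\in L^2_{\rm loc}(S^\circ)$ such that
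$$
\int_S(-u\dot\varphi+\nu\nabla_\Gamma u\cdot\nabla_\Gamma\varphi)\,dm
=\int_S(f\varphi-F\cdot\nabla_\Gamma\varphi)\,dm+\int_{\Gamma(0)}u_0\varphi\,d\sigma \tag{2}
$$
for all smooth $\varphi$ with compact support in $S^\circ\cap\{t<T\}$. It is *admissible* if, at each birth or saddle $z$,
$$
\lim_{\varepsilon\to0}\ \varepsilon^{-2}\int_{\{\varepsilon\le|y-z|\le2\varepsilon\}}|u|\,dm=0. \tag{3}
$$
Condition (3) excludes a point source at $z$. It holds whenever $\sup_t\|u(t)\|_{L^p(\Gamma(t))}<\infty$ for some $p>1$. Some condition is needed for uniqueness: on the newborn sphere $|x|^2=t-t_z$ with normal velocity, $(t-t_z)^{-(d-1)/2}$ solves the homogeneous equation.

For $s>0$ put $\omega=r^{d-1}\gamma^{2s}$ and
$$
\|v\|_s^2=\int_S r^{-2}\omega|v|^2dm,\qquad
\|v\|_{E,s}^2=\sup_t\int_{\Gamma(t)}\omega v^2d\sigma+\|r\nabla_\Gamma v\|_s^2+\|v\|_s^2 .
$$
Away from $Z$, $\|\cdot\|_{E,s}$ is the usual $L^\infty(L^2)\cap L^2(H^1)$ norm. The data are measured by
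$$
\mathcal N_s=\|r^2f\|_s+\|rF\|_s+\|u_0\|_{L^2(\Gamma(0))}.
$$

**Theorem 1.** Assume (H1) and (H2). There is $\theta=\theta(\phi,w,\nu)\in(0,1]$ such that the following hold whenever $0<s\le\theta$ and $\mathcal N_s<\infty$.

**(a)** There is exactly one admissible weak solution, and $\|u\|_{E,s}\le C\mathcal N_s$.

**(b)** Let $F=0$ and $f\in L^1(S,dm)$. Then
$$
\|u(t)\|_{L^1(\Gamma(t))}\le\|u_0\|_{L^1(\Gamma(0))}+\int_{S_t}|f|\,dm ,
$$
and $u\ge0$ if $f,u_0\ge0$. If no death occurs in $[t_1,t_2]$, then
$$
\int_{\Gamma(t_2)}u\,d\sigma-\int_{\Gamma(t_1)}u\,d\sigma=\int_{S_{t_2}\setminus S_{t_1}}f\,dm.
$$

**(c)** Let $F=0$, $f\in C^\infty(S)$ and $u_0\in C^\infty(\Gamma(0))$, so that $\mathcal N_s<\infty$ for all $s\in(0,\theta]$. Then $u\in C^\infty(S^\circ)$ and $|D^ju|\le C_{j,s}\,r^{1-d-j}\gamma^{-s}$ for all $j$.

**Example (smooth data, unbounded solution).** Let $d=3$, $T=33/32$, and
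$$
\phi=t-1-g(x),\qquad g=\tfrac12x_3^2-x_3^4-x_1^2-x_2^2 .
$$
Take normal velocity, $f=0$ and $u_0=1$. The only singularity is a pinch-off at $t=1$. Any two eigenvalues of $\nabla^2g$ have sum at most $-1$, so
$$
\operatorname{div}_\Gamma w=\operatorname{tr}(P\nabla^2g)/|\nabla g|^2\le-cr^{-2}.
$$
Hence $\mathcal Lr^{-\epsilon}\le(C\epsilon-c)r^{-2-\epsilon}\le0$ for small $\epsilon>0$. The classical comparison principle gives $u\ge c\,r^{-\epsilon}$ for $t<1$. An error analysis for general data therefore cannot assume a smooth solution.

### 2.2 The method

Fix a degree $k\ge1$, a grading parameter $\mu\in(0,1]$ and a threshold $\eta>0$.

**Mesh.** Take shape-regular conforming simplicial meshes of $\mathcal B$, not fitted to $S$. The diameter $h_K$ of each closed element $K$ is assumed to be comparable on $K$ to
$$
\mathsf h=h\max(r,h^{1/\mu})^{1-\mu}.
$$
The case $\mu=1$ is the quasi-uniform one.

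Let $I_j$ denote Lagrange interpolation of degree $j$. An element is *active* if it meets the band $\Sigma_h=\{|I_1\phi|\le I_1\mathsf h\}$, and $\mathcal B_h$ is the union of the active elements. Let $r_K,\gamma_K$ be the values of $r,\gamma$ at the barycentre of $K$. An active element is *regular* if $h_K\le\eta r_K$, and is a *core* element otherwise. Sums over $K$ run over regular elements.

Let $V_h$ consist of the continuous piecewise polynomials of degree $k$ on $\mathcal B_h$ that vanish on the core elements.

**Normal field.** Near $S$ define
$$
N=\frac{(\nabla\phi,\ t(T-t)\phi_t)}{|\nabla\phi|^2+t(T-t)\phi_t^2},\qquad\text{so that }N\cdot D\phi=1 .
$$
This is a space–time normal, tilted to be tangent to $\{t=0\}$ and $\{t=T\}$. Unlike $n$, it is smooth at $Z$.

**Quadrature.** For each regular $K$ choose nonnegative measures $q_K$ on $S\cap K$ and $q_K^0$ on $\Gamma(0)\cap K$. Their masses must be at most $Ch_K^d$ and $Ch_K^{d-1}$, respectively. For all polynomials $p$ of degree at most $k+1$ we require
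$$
\int_{S\cap K}p^2dS\le C\int p^2dq_K,\qquad \int_{\Gamma(0)\cap K}p^2d\sigma\le C\int p^2dq_K^0. \tag{4}
$$
Exact integration qualifies, but no accuracy is required. For instance, one can give weight $h_K^d$ to each Fekete point of $S\cap K$, and proceed likewise on $\Gamma(0)\cap K$. These boundedly many points maximize the modulus of the Vandermonde determinant of the restricted polynomial space. Their Lagrange functions are therefore bounded by 1, which gives (4).

**Scheme.** For $U=(v,p)$ with values in $\mathbb R\times\mathbb R^d$ put
$$
\mathcal AU=\Big(r^2\big[\dot v+v\operatorname{div}_\Gamma w+\operatorname{div}_\Gamma(r^{-1}Pp)\big],\ \ p+\nu r\nabla_\Gamma v\Big),\qquad \mathsf f=(r^2f,0).
$$
Let $\alpha_K=r_K^{d-2}\gamma_K^{2s}$. The discrete solution $U_h=(u_h,p_h)$ minimizes over $V_h^{1+d}$ the functional
$$
J_h(U)=\sum_K\alpha_K\Big(\int|\mathcal AU-\mathsf f|^2dq_K+h_K\|N\cdot DU\|_{L^2(K)}^2+\int|v-u_0|^2dq_K^0\Big). \tag{5}
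$$
Derivatives are taken elementwise. The middle term is the normal-gradient stabilization, with the scaling recommended in [1].

**Theorem 2.** Assume (H1) and (H2). Let $0<s\le\theta/2$, $f\in C^\infty(S)$ and $u_0\in C^\infty(\Gamma(0))$, and let $u$ be the admissible solution of (1). There is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0]$ and all sufficiently small $h$:

**(a)** The minimizer is unique and $\dim V_h\le Ch^{-d}$. After a diagonal scaling, the system matrix has condition number at most $Ch^{-2}$.

**(b)** For every $\kappa\in(0,k]$ with $\mu\kappa<s$,
$$
\|u-u_h\|_{E,s}\le Ch^\kappa .
$$
In particular, the order is $k$ when $\mu<s/k$. On quasi-uniform meshes every order below $s$ is attained.

**(c)** If there are no deaths, then also $\sup_{0\le t\le T}\|u-u_h\|_{L^1(\Gamma(t))}\le Ch^\kappa$, with no weight and including the singular times.

The constants are independent of $h$ and of how $S$ cuts the mesh.

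## 3. Local geometry and the barrier

We write $\lesssim$ and $\approx$ for bounds that hold up to constants independent of the point, the scale and $h$.

### 3.1 Scaling

Translate a point of $Z$ to the origin. Nearby, $S$ is a graph
$$
t=g(x)=\tfrac12x^TAx+O(|x|^3),\qquad \det A\ne0,
$$
and $|\nabla g|\approx|x|\approx r$. Hence $n\in\mathcal O(1)$, $\operatorname{div}_\Gamma w\in\mathcal O(r^{-2})$, and
$$
dm=\frac{|\nabla\phi|}{|D\phi|}\,dS\approx r\,dS,\qquad
|\dot v|\lesssim r^{-1}|Dv|,\qquad |\Delta_\Gamma v|\lesssim r^{-1}|Dv|+|D^2v|. \tag{6}
$$
In particular, $m(\{r\le\varepsilon\})\lesssim\varepsilon^{d+1}$.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The cutoffs $\chi_\varepsilon=\chi(r/\varepsilon)$ lie in $\mathcal O(1)$ uniformly in $\varepsilon$.

We cover $S^\circ$ by *boxes* $Q_i$, with scales $\ell_i$ and enlargements $Q_i'$, that have the following properties.

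* On $Q_i'$ we have $r\approx\ell_i$. Each dyadic interval contains boundedly many $\ell_i$, so the overlap is bounded.
* There are coordinates $(\hat x,\hat t)$, with $\hat t=(t-t_i)/\ell_i^2$ and $j$-th derivatives $O(\ell_i^{-j})$, in which $Q_i\subset Q'_i$ are concentric cylinders of unit size. They are truncated at $t=0$ and $t=T$.
* In these coordinates, $\ell_i^{-2}$ times the metric of $\Gamma(t)$ is uniformly equivalent to the Euclidean metric. The operator $\ell_i^2\mathcal L$ is uniformly parabolic, with coefficients uniformly bounded in every $C^j$.

To construct the boxes, dilate by $(x,t)\mapsto(x/\ell,t/\ell^2)$ for small dyadic $\ell$. On a fixed annulus, $\ell^{-2}g(\ell\,\cdot)$ converges in $C^\infty$ to a quadratic form whose gradient does not vanish there. The rescaled velocity $\ell w$ is bounded in every $C^j$. The rescaled time and $d-1$ of the rescaled space variables therefore serve as local coordinates, uniformly in $\ell$. Finitely many further boxes cover the rest of $S$.

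### 3.2 The barrier

Put $\mathcal G\psi=\dot\psi+\nu\Delta_\Gamma\psi$, so that $-\mathcal G$ is the formal adjoint of $\mathcal L$. For a smooth function $\Psi$ of one variable,
$$
\mathcal G\Psi(v)=\Psi'(v)\,\mathcal Gv+\nu\Psi''(v)|\nabla_\Gamma v|^2. \tag{7}
$$

**Lemma 3.** There are $W\in C^\infty(S^\circ)$ and $c,C>0$ such that
$$
|W+\log\gamma|\le C,\qquad|\nabla_\Gamma W|\le Cr^{-1},\qquad \mathcal GW\ge cr^{-2}.
$$

*Proof.* It suffices to construct such a function $W_z$ near each $z\in Z$. Indeed, take cutoffs $\zeta_z$ with small disjoint supports, equal to 1 near $z$. Since $\mathcal Gt=1$, the function $\sum_z\zeta_zW_z+C't$ then works for large $C'$.

Translate $z$ to the origin. At a birth, $t\approx r^2$ and we take $W_z=\frac12\log t$. At a death, $-t\approx r^2$ and we take $W_z=-\frac12\log(-t)$. In both cases $\nabla_\Gamma W_z=0$ and $\mathcal GW_z=1/(2|t|)$.

Now let $z$ be a saddle. Put $H=\operatorname{div}_\Gamma n$. Every smooth function $a(x)$ satisfies
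$$
\mathcal Ga=\nu\operatorname{tr}(P\nabla^2a)+(w-\nu Hn)\cdot\nabla a,\qquad |w-\nu Hn|\lesssim|x|^{-1}. \tag{8}
$$

*Step 1: the region $\mathcal R=\{Mt\ge-|x|^2/2\}$.* By (8), $\big|\mathcal G|x|^2\big|\le C_0$. Put $M=C_0+8\nu+1$ and $Q=|x|^2+Mt$. On $\mathcal R$ we have $|x|^2/2\le Q\lesssim r^2$, so
$$
\mathcal G\log Q=\frac{M+\mathcal G|x|^2}{Q}-\frac{4\nu|Px|^2}{Q^2}\ge\frac1Q\gtrsim r^{-2}.
$$
Choose $\Theta\in C^\infty(\mathbb R)$ with $\Theta(\xi)=\log(1+\xi)$ for $\xi\ge-\frac12$, and set
$$
W_0=\log|x|+\tfrac12\Theta(Mt/|x|^2).
$$
Since $t/|x|^2\in\mathcal O(1)$, the difference $W_0-\log r$ is bounded, $|\nabla_\Gamma W_0|\lesssim r^{-1}$, and $|\mathcal GW_0|\lesssim r^{-2}$. On $\mathcal R$ we have $W_0=\frac12\log Q$, so $\mathcal GW_0\gtrsim r^{-2}$ there.

*Step 2: geometry for $t\le0$.* Split $x=x_++x_-$ and $n=n_++n_-$ along the positive and negative spectral subspaces of $A$. Let $d_+\ge1$ be the dimension of the positive one. Put $a=|x_+|^2$ and $\tau=-t$.

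On $\{t\le0\}$, the expansion of $g$ gives, for small $x$,
$$
|x_-|\approx|x|,\qquad a+\tau\approx|x|^2 .
$$
The component of $\nabla g=Ax+O(|x|^2)$ in the negative subspace thus has length $\gtrsim|x|$. Hence $|n_+|^2\le1-c_0$ for some $c_0>0$, and
$$
|\nabla_\Gamma a|^2=4\big(a-(n_+\cdot x_+)^2\big)=4ba,\qquad c_0\le b\le1 .
$$
For $t<0$ let $\xi=a/\tau$. Then $|x_+|^2/|x|^2\approx\xi/(1+\xi)$. By (8) and Young's inequality,
$$
\mathcal Ga\ge2\nu(d_+-|n_+|^2)-C\frac{|x_+|}{|x|}\ge\nu c_0-C_1\frac{\xi}{1+\xi}.
$$

*Step 3: a bounded corrector.* Put $\lambda=C_1/(4\nu c_0)$ and
$$
\Phi(\xi)=-\int_\xi^\infty(1+\xi')^\lambda e^{-\xi'/(4\nu)}d\xi' .
$$
Let $E=\Phi(\xi)$ for $t<0$ and $E=0$ for $t\ge0$. The function $E$ is bounded. It is smooth away from $z$, because $a>0$ wherever $t=0$ and $x\neq0$. Moreover,
$$
r|\nabla_\Gamma E|\lesssim(1+\xi)\Phi'(\xi)\lesssim1 .
$$
We have
$$
\tau\,\mathcal G\xi=\xi+\mathcal Ga,\qquad \tau|\nabla_\Gamma\xi|^2=4b\xi,\qquad \frac{\Phi''}{\Phi'}=\frac{\lambda}{1+\xi}-\frac1{4\nu}.
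$$
So (7) gives, for $t<0$,
$$
\tau\,\mathcal GE=\Phi'(\xi)\Big[(1-b)\xi+\mathcal Ga+4\nu b\lambda\frac{\xi}{1+\xi}\Big]\ge\nu c_0\Phi'(\xi).
$$
Thus $\mathcal GE\ge0$ everywhere. Outside $\mathcal R$ we have $t<0$ and $\xi\le2M$, so $\mathcal GE\gtrsim r^{-2}$ there. The function $W_z=W_0+C''E$ has the required properties for large $C''$. ∎

We now fix $\theta\in(0,1]$ so that
$$
\mathcal GW\ge2\theta\nu|\nabla_\Gamma W|^2. \tag{9}
$$

## 4. Proof of Theorem 1

Let $0<s\le\theta$. We also use the operators $\mathcal L_\Lambda=\mathcal L+\Lambda r^{-2}$ for $\Lambda\ge0$.

### 4.1 Two inequalities

Locally on $S^\circ$, in flow coordinates of $(w,1)$, equation (2) is a standard parabolic equation with $u\in L^2(H^1)\cap H^1(H^{-1})\subset C(L^2)$. Let $\zeta\in C_c^\infty(S^\circ)$, and let $\beta\in C^2(\mathbb R)$ have bounded second derivative. The usual chain rule and a partition of unity give
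$$
\begin{aligned}
\int_{\Gamma(t)}\zeta\beta(u)-\int_{\Gamma(0)}\zeta\beta(u_0)
=\int_{S_t}\Big[&\dot\zeta\beta(u)+\zeta\big(\beta(u)-u\beta'(u)\big)\operatorname{div}_\Gamma w+\zeta f\beta'(u)\\
&-(\nu\nabla_\Gamma u+F)\cdot\nabla_\Gamma\big(\zeta\beta'(u)\big)\Big]dm .
\end{aligned}\tag{10}
$$
For $\mathcal L_\Lambda$ the integrand has the extra term $-\Lambda r^{-2}\zeta u\beta'(u)$. It is nonpositive in the two applications that follow, so both hold uniformly in $\Lambda\ge0$.

*Energy inequality.* Take $\beta(u)=u^2/2$ and $\zeta=\chi_\varepsilon^2\omega$. By (6),
$$
|\dot\zeta|+\zeta|\operatorname{div}_\Gamma w|\lesssim r^{-2}\omega,\qquad |\nabla_\Gamma\zeta|\lesssim r^{-1}\chi_\varepsilon\omega .
$$
Apply Young's inequality, absorb the gradient terms, and let $\varepsilon\to0$. This gives
$$
\|u\|_{E,s}\lesssim\|u\|_s+\mathcal N_s. \tag{11}
$$

*Kato inequality.* Let $F=0$ and $\zeta\ge0$. Take a convex $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta'=1$ on $[\delta,\infty)$. Then $|\beta(u)-u\beta'(u)|\le\delta$. Drop the term $-\nu\zeta\beta''|\nabla_\Gamma u|^2$, integrate the remaining diffusion term by parts, and let $\delta\to0$. Applying this to $u$ and $-u$, and writing $u^\pm=\max(\pm u,0)$, we get
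$$
\int_{\Gamma(t)}\zeta u^\pm\le\int_{\Gamma(0)}\zeta u_0^\pm+\int_{S_t}\big(u^\pm\,\mathcal G\zeta+\zeta f^\pm\big)dm. \tag{12}
$$

### 4.2 The main estimate

**Lemma 4.** Let $u$ be a weak solution of $\mathcal L_\Lambda u=f$, $u(0)=0$, with $\|u\|_s<\infty$. Then $\|u\|_s\le C_*\|r^2f\|_s$, where $C_*$ is independent of $\Lambda\ge0$.

*Proof.* Let $W_i$ be the value of $W$ at some point of $Q_i$, and put
$$
\psi_i=\Psi_i(W),\qquad \Psi_i(\xi)=\frac{e^{-s\xi}}{\cosh\big(\tfrac s2(\xi-W_i)\big)} .
$$
The function $\log\Psi_i$ is concave, with derivative in $[-\frac{3s}2,-\frac s2]$. So $\Psi_i'<0$ and $\Psi_i''\le\frac{3s}2|\Psi_i'|$. By (7) and (9), $\mathcal G\psi_i\le0$. Lemma 3 also gives
$$
|\nabla_\Gamma\psi_i|\lesssim r^{-1}\psi_i,\qquad \psi_i\approx\gamma^se^{-s|W_i-W_j|/2}\quad\text{on }Q_j .
$$

Use $\zeta=\chi_\varepsilon\psi_i$ in (12). With $A_\varepsilon=\{\varepsilon\le r\le2\varepsilon\}$, we have $\mathcal G\zeta\le Cr^{-2}\gamma^s1_{A_\varepsilon}$. By Cauchy–Schwarz,
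$$
\int_{A_\varepsilon}r^{-2}\gamma^s|u|\,dm\le\|u1_{A_\varepsilon}\|_s\Big(\int_{A_\varepsilon}r^{-d-1}dm\Big)^{1/2}\lesssim\|u1_{A_\varepsilon}\|_s\to0 .
$$
Similarly, $\int_{Q_j}\gamma^s|f|\,dm\lesssim\|r^2f1_{Q_j}\|_s$. Therefore
$$
M_i:=\sup_t\int_{\Gamma(t)\cap Q_i}\gamma^s|u|\,d\sigma\lesssim\int_S\psi_i|f|\,dm\lesssim\sum_je^{-s|W_i-W_j|/2}\|r^2f1_{Q_j}\|_s .
$$
Since $|W_j|=|\log\ell_j|+O(1)$, each unit interval contains boundedly many $W_j$. The matrix $(e^{-s|W_i-W_j|/2})$ thus has bounded row and column sums. Schur's test gives
$$
\sum_iM_i^2\lesssim\|r^2f\|_s^2 .
$$

On a ball in $\mathbb R^{d-1}$, Ehrling's inequality states that $\|v\|_{L^2}^2\le\delta\|\nabla v\|_{L^2}^2+C_\delta\|v\|_{L^1}^2$ for every $\delta>0$. Apply it on each time slice of $Q_i$ in box coordinates. Integrate in $\hat t$ and multiply by the size of $r^{2d-2}\gamma^{2s}$ on $Q_i$. The result is
$$
\|u1_{Q_i}\|_s^2\le C\delta\|r\nabla_\Gamma u\,1_{Q_i}\|_s^2+C_\delta' M_i^2 .
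$$
Summing over $i$ and using (11), we obtain $\|u\|_s^2\le C\delta\|u\|_s^2+C_\delta''\|r^2f\|_s^2$. A small $\delta$ finishes the proof. ∎

### 4.3 Existence

We use the following theorem of Lions [18, Ch. III]. Let $Y$ be a Hilbert space and $X$ an inner-product space continuously embedded in $Y$. Let $B$ be bilinear on $Y\times X$, continuous in its first argument, and such that $B(\varphi,\varphi)\ge c\|\varphi\|_X^2$. Then for each $l\in X'$ there is $u\in Y$ with $B(u,\cdot)=l$ and $\|u\|_Y\lesssim\|l\|_{X'}$.

Take $\|v\|_Y^2=\|v\|_s^2+\|r\nabla_\Gamma v\|_s^2$. Let $X$ be the test space of (2), with $\|\varphi\|_X^2=\|\varphi\|_Y^2+\|\varphi(0)\|_{L^2}^2$. Let $B$ and $l$ be the two sides of the weak formulation for $\mathcal L_\Lambda$, tested with $\omega\varphi$. Then $\|l\|_{X'}\lesssim\mathcal N_s$, and integration by parts gives
$$
B(\varphi,\varphi)=\tfrac12\int_{\Gamma(0)}\omega\varphi^2+\int_S\Big[\nu\omega|\nabla_\Gamma\varphi|^2+\Big(\Lambda r^{-2}\omega+\tfrac12\omega\operatorname{div}_\Gamma w-\tfrac12\mathcal G\omega\Big)\varphi^2\Big]dm .
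$$
By (6), this is coercive for some large $\Lambda=\Lambda_0$. So the problem for $\mathcal L_{\Lambda_0}$ with data $(f,F,u_0)$ has a solution $u_1$ with $\|u_1\|_s\lesssim\mathcal N_s$.

Next we lower $\Lambda$ to zero. Let $H_s=\{v:\|v\|_s<\infty\}$. Call $\Lambda\ge0$ *good* if $\mathcal L_\Lambda u=r^{-2}v$, $u(0)=0$, has a solution $u\in H_s$ for each $v\in H_s$. By Lemma 4 this solution $T_\Lambda v$ is then unique, and $\|T_\Lambda\|\le C_*$.

Let $\Lambda$ be good, $\Lambda'\ge0$ and $|\Lambda-\Lambda'|\le1/(2C_*)$. The map $u\mapsto T_\Lambda(v+(\Lambda-\Lambda')u)$ is a contraction, and its fixed point shows that $\Lambda'$ is good. Since $\Lambda_0$ is good, so is $0$.

The function $u=u_1+\Lambda_0T_0u_1$ solves (2), and $\|u\|_s\lesssim\mathcal N_s$. Inequality (11) gives the bound in (a). By Cauchy–Schwarz, the quantity in (3) is $O(\varepsilon^s\|u\|_s)$, so $u$ is admissible.

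### 4.4 Uniqueness and part (b)

For small $\varepsilon$, define
$$
\zeta_\varepsilon=\begin{cases}\chi(|y-z|/\varepsilon)&\text{near each birth or saddle }z,\\ \chi((t_z-t)/\varepsilon^2)&\text{near each death }z=(x_z,t_z),\\ 1&\text{elsewhere.}\end{cases}
$$
Then $\zeta_\varepsilon\in C_c^\infty(S^\circ)$ and $\zeta_\varepsilon\uparrow1$. Near deaths, $\mathcal G\zeta_\varepsilon\le0$. Elsewhere $\mathcal G\zeta_\varepsilon$ is $O(\varepsilon^{-2})$ and is supported in the annuli of (3).

For any admissible solution with $F=0$, inequality (12) and monotone convergence therefore give
$$
\int_{\Gamma(t)}u^\pm\le\int_{\Gamma(0)}u_0^\pm+\int_{S_t}f^\pm dm .
$$
This proves positivity and the $L^1$ bound. Applied to the difference of two admissible solutions, it proves uniqueness.

For the mass balance, use (10) with $\beta(u)=u$ and $\zeta=\zeta_\varepsilon$ between $t_1$ and $t_2$. For small $\varepsilon$ the cutoffs at deaths equal 1 on this time interval. Hence $\int u\,\mathcal G\zeta_\varepsilon\,dm\to0$ by (3), and the other terms converge by dominated convergence.

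### 4.5 Part (c)

Local regularity for uniformly parabolic equations with smooth coefficients [19, Chs. III–IV] gives, in box coordinates and for some $j'=j'(j,d)$,
$$
\|u\|_{C^j(Q_i)}\lesssim\|u\|_{L^2(Q_i')}+\ell_i^2\|f\|_{C^{j'}(Q_i')}.
$$
For the finitely many boxes that reach $t=0$, the term $\|u_0\|_{C^{j'}}$ is added. In these coordinates the first term on the right is $\lesssim r^{1-d}\gamma^{-s}\|u\|_s$. The other terms are bounded, and $r^{1-d}\gamma^{-s}\gtrsim1$ because $s\le1$. Undoing the scaling proves (c). ∎

## 5. Proof of Theorem 2

In Sections 5.1–5.3 the constants do not depend on $\eta$, provided that $\eta$ and $h$ are small.

### 5.1 The residual controls the error

Let $U=(v,p)$ be Lipschitz on $S$ and vanish near $Z$. Write $\mathcal AU=(R_1,R_2)$. Since $Pp=PR_2-\nu r\nabla_\Gamma v$, the function $v$ is an admissible weak solution of
$$
\mathcal Lv=r^{-2}R_1-\operatorname{div}_\Gamma(r^{-1}PR_2).
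$$
Theorem 1(a), applied to $v$ and to $u-v$, gives
$$
\|v\|_{E,s}+\|p\|_s\lesssim\|\mathcal AU\|_s+\|v(0)\|_{L^2(\Gamma(0))}, \tag{13}
$$
$$
\|u-v\|_{E,s}\lesssim\|\mathcal AU-\mathsf f\|_s+\|v(0)-u_0\|_{L^2(\Gamma(0))}. \tag{14}
$$
The bound for $p$ follows from $p=R_2-\nu r\nabla_\Gamma v$.

### 5.2 The normal-gradient inequality

The flow of $N$ preserves $0\le t\le T$ and increases $\phi$ at unit rate. It therefore defines smooth coordinates $(\pi(y),\phi(y))\in S\times\mathbb R$ near $S$.

On active elements, $|\phi|\lesssim h_K$. Since $|\phi-I_1\phi|\lesssim h_K^2$ and $I_1\mathsf h\approx\mathsf h$, there is $c_1>0$ such that, for small $h$,
$$
\{|\phi|\le c_1\mathsf h\}\subset\Sigma_h\subset\mathcal B_h. \tag{15}
$$
Elements that meet $Z$ are core elements, so (13) and (14) apply on $V_h^{1+d}$.

For regular $K$, let $K^*$ be the $Ch_K$-neighbourhood of $K$ in $\mathcal B$. We choose $C$ so large that $K^*$ contains the flow segments from $K$ to $S$. On the elements that meet $K^*$,
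$$
r\approx r_K,\qquad\gamma\approx\gamma_K,\qquad\mathsf h\approx h_K\approx h\,r_K^{1-\mu},\qquad|D\mathsf h|\lesssim\mathsf h/r\lesssim\eta .
$$
Consequently the sets $K^*$ have bounded overlap, and $|S\cap K^*|\approx h_K^d$.

The next lemma is the inequality of [2, 3] used in [1]. We prove it because our mesh is graded and $S$ has a boundary.

**Lemma 5.** For $v\in V_h$ and regular $K$,
$$
h_K^{-1}\|v\|_{L^2(K)}^2\lesssim\int_{S\cap K^*}v^2dS+h_K\|N\cdot Dv\|^2_{L^2(\mathcal B_h\cap K^*)} .
$$

*Proof.* Put $b_\pm=I_1(\mathsf h\mp\phi)$, so that $\Sigma_h=\{b_+\ge0,\ b_-\ge0\}$.

We first find $y\in K\cap\Sigma_h$ with $B(y,ch_K)\cap\mathcal B\subset\mathcal B_h$. If a vertex of $K$ lies in $\Sigma_h$, take that vertex, since all elements containing it are active. Otherwise, note that $K$ has a vertex with $b_+\ge0$. That vertex has $b_-<0$, and hence $\phi<0$. Likewise $K$ has a vertex with $\phi>0$. We can then take $y\in K\cap S$ and use (15).

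Let $y'\in K'=K\cap B(y,c'h_K)$, with $c'$ small. We claim that the flow segment from $\pi(y')$ to $y'$ lies in $\mathcal B_h$. On $K^*$ the functions $b_\pm\pm\phi$ have Lipschitz constant $O(h+\eta)$. So along the flow $b_+$ decreases and $b_-$ increases, each at rate at least $\frac12$. Also $b_\pm(y')\ge-Cc'h_K$.

Suppose that $\phi(y')\ge0$; the other case is symmetric. On the segment, $b_-\ge b_-(\pi(y'))\ge0$. Moreover $b_+\ge0$ except on a final piece of length $O(c'h_K)$. That piece lies in $B(y,ch_K)$ if $c'$ is small, which proves the claim.

It follows that
$$
|v(y')|^2\lesssim|v(\pi(y'))|^2+h_K\int_{\text{segment}}|N\cdot Dv|^2 .
$$
Integrating over $K'$ in flow coordinates proves the lemma with $K'$ in place of $K$ on the left. The set $K'$ contains a homothetic copy of $K$ of fixed ratio, and $v|_K$ is a polynomial. Hence $\|v\|_{L^2(K)}\lesssim\|v\|_{L^2(K')}$. ∎

### 5.3 Discrete stability and part (a)

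Let $a_h(U)$ be the quadratic form obtained from (5) by setting $\mathsf f=0$ and $u_0=0$. Put
$$
\|U\|_h^2=\sum_K\alpha_Kh_K^{-1}\|U\|_{L^2(K)}^2\approx\sum_K\alpha_Kh_K^d\|U\|_{L^\infty(K)}^2 .
$$
On $S\cap K^*$ we have $r^{-2}\omega\,dm\approx\alpha_K\,dS$. Since $U$ vanishes on core elements, summing Lemma 5 gives
$$
\|U\|_h^2\lesssim\|U\|_s^2+a_h(U). \tag{16}
$$

On $S$ we can write $\mathcal AU=A_0U+\sum_{i=1}^{d+1}A_i\partial_iU$, with matrices $A_0\in\mathcal O(1)$ and $A_i\in\mathcal O(r)$ for $i\ge1$. On a regular element $K$, define $\mathcal A_K$ by replacing each coefficient $A_i\circ\pi$ with its linear Taylor polynomial. Then $\mathcal A_KU$ is a polynomial of degree at most $k+1$. By the inverse inequality, on $S\cap K$,
$$
|\mathcal AU-\mathcal A_KU|\lesssim(h_K/r_K)^2\big(|U|+r_K|DU|\big)\lesssim\eta\|U\|_{L^\infty(K)} .
$$
Apply (4) to $\mathcal A_KU$ and use the bound on the mass of $q_K$. This gives
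$$
\int_{S\cap K}|\mathcal AU|^2dS\lesssim\int|\mathcal AU|^2dq_K+\eta^2h_K^d\|U\|_{L^\infty(K)}^2 .
$$
Multiply by $\alpha_K$ and sum. Combining the result with (13), (16) and the second part of (4), we obtain
$$
\|v\|_{E,s}^2+\|U\|_h^2\lesssim a_h(U)+\eta^2\|U\|_h^2 .
$$
For $\eta\le\eta_0$ the last term is absorbed:
$$
\|v\|_{E,s}^2+\|U\|_h^2\lesssim a_h(U)\qquad\text{for all }U=(v,p)\in V_h^{1+d}. \tag{17}
$$
In particular, the minimizer is unique.

Inverse inequalities and $r_K/h_K\lesssim h^{-1}$ give $a_h(U)\lesssim h^{-2}\|U\|_h^2$. Normalize the nodal basis in $\|\cdot\|_h$. Then $\|U\|_h$ is equivalent to the Euclidean norm of the coefficient vector, so the condition number is $O(h^{-2})$.

Finally, the number of regular elements is at most
$$
C\int_S\mathsf h^{-d}dS\le Ch^{-d}\int_Sr^{(\mu-1)d}dS\lesssim h^{-d}.
$$
This proves (a).

### 5.4 Parts (b) and (c)

Fix $\eta$ and choose $\epsilon$ with $\mu\kappa<\epsilon<s$. The pair $U_*=(u,-\nu r\nabla_\Gamma u)$ satisfies $\mathcal AU_*=\mathsf f$. Apply Theorem 1(c) with both exponents $s\pm\epsilon\in(0,\theta]$. Since $\min(\gamma^\epsilon,\gamma^{-\epsilon})\approx r^\epsilon$,
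$$
|D^jU_*|\lesssim r^{-j}\rho_0,\qquad\rho_0=r^{1-d+\epsilon}\gamma^{-s}.
$$
Put $\rho=r^{-\mu\kappa}\rho_0$. Because $\epsilon>\mu\kappa$,
$$
\sum_K\alpha_Kh_K^d\sup_K\rho^2\lesssim\|\rho\|_s^2\approx\int_Sr^{2(\epsilon-\mu\kappa)-d}\,dS<\infty. \tag{18}
$$

A core element satisfies $r_K+h_K\lesssim h^{1/\mu}$. So there is $\delta=Ch^{1/\mu}$ such that $r\circ\pi\le\delta$ on all core elements. Define
$$
\widetilde U=(\chi_\delta U_*)\circ\pi,\qquad U_I=(u_I,p_I)=I_k\widetilde U .
$$
Then $N\cdot D\widetilde U=0$. Also $\widetilde U$ vanishes on core elements, so $U_I\in V_h^{1+d}$.

*Interpolation error.* On a regular element, $h_K/r_K\approx hr_K^{-\mu}$ and $h_K/r_K\le1$. Since $\kappa\le k$,
$$
|\widetilde U-U_I|+r_K|D(\widetilde U-U_I)|\lesssim(h_K/r_K)^k\rho_0\lesssim h^\kappa\rho .
$$

*Cutoff error.* On $\{r\le2\delta\}$ we have $hr^{-\mu}\gtrsim1$. Hence, on $S^\circ$,
$$
|\mathcal A\widetilde U-\mathsf f|=\big|\mathcal A\big((\chi_\delta-1)U_*\big)\big|\lesssim1_{\{r\le2\delta\}}\rho_0\lesssim h^\kappa\rho .
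$$

These two bounds give $|\mathcal AU_I-\mathsf f|\lesssim h^\kappa\rho$ on $S^\circ$, and $h_K|N\cdot DU_I|\lesssim h^\kappa\rho$ on regular elements. For small $h$ we also have $|u_I-u_0|\lesssim h^{k+1}$ on $\Gamma(0)$, which meets $O(h^{1-d})$ elements. By (18) and (14),
$$
J_h(U_I)\lesssim h^{2\kappa},\qquad\|u-u_I\|_{E,s}\lesssim h^\kappa .
$$
Since $U_h$ minimizes the quadratic functional $J_h$,
$$
a_h(U_I-U_h)=J_h(U_I)-J_h(U_h)\le J_h(U_I).
$$
Now (17) gives $\|u_I-u_h\|_{E,s}\lesssim h^\kappa$, which proves (b).

If there are no deaths, then $\omega^{-1}=r^{1-d+2s}$. Summing over boxes,
$$
\sup_t\int_{\Gamma(t)}\omega^{-1}d\sigma\lesssim\sum_i\ell_i^{2s}<\infty .
$$
Part (c) follows from (b) by Cauchy–Schwarz. ∎

## 6. Scope

The results concern a prescribed smooth level-set function with nondegenerate critical points. Degenerate singularities and motion coupled to $u$ are not covered. The constants depend on $\nu$, and the exponent $\theta$ from (9) is not claimed to be sharp. Theorem 2 concerns the global space–time scheme (5). It does not assert convergence of the time-marching Galerkin schemes of [10, 11], although Theorem 1 identifies the solution that those schemes should approximate.
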